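\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand*{\Q}{\mathbb{Q}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{\bf The Riemann hypothesis for Weng's zeta functions of symplectic, orthogonal and unitary groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng attached a zeta function to each maximal parabolic subgroup of a reductive group and conjectured that its zeros lie on a line. Over $\Q$ this has been proved for a few groups of rank at most four. We prove it for ${\rm Sp}(2n)$ over $\Q$ and the stabilizer of a line, for every $n$, and we show that all zeros are simple. We also treat the non-split quasi-split groups ${\rm SO}(2n+2)$ and ${\rm SU}(2n+1)$ attached to a quadratic extension $K/F$ of number fields. For them the same conclusion holds outside a finite set of pairs $(K/F,n)$.
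\end{abstract}

\section{Introduction}

The Dedekind zeta function is an integral over a space of lattices of rank one. Integrating instead over semi-stable lattices of rank $r$, Weng obtained zeta functions which are periods of the Epstein zeta function. He then used the formula of Jacquet, Lapid and Rogawski \cite{JLR} for truncated Eisenstein series to define a zeta function for each pair $(G,P)$ of a reductive group and a maximal parabolic subgroup \cite{We1,We2}.

The Riemann hypothesis for these functions was proved for ${\rm SL}(2)$ by Lagarias and Suzuki \cite{LS}, for the Siegel parabolic subgroup of ${\rm Sp}(4)$ by Suzuki \cite{Su}, and for $G_2$ by Suzuki and Weng \cite{SW}. With the work of Ki \cite{Ki}, the known cases over $\Q$ are ${\rm SL}(n)$ for $n\le5$, ${\rm Sp}(4)$ and $G_2$. For general Chevalley groups, Komori \cite{Ko} proved the functional equation. Ki, Komori and Suzuki \cite{KKS} showed, under a volume hypothesis, that each zeta function has only finitely many zeros off the line (see also \cite{We2}). They point out that the low-lying zeros are the harder problem. These had been treated by computer, one group at a time.

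We settle the low-lying zeros for three families of unbounded rank. In each of them $P$ is the stabilizer of an isotropic line. For ${\rm Sp}(2n)$ the corresponding Eisenstein series is the Epstein zeta function of a symplectic lattice, so this is the symplectic counterpart of Weng's original construction.

For a number field $M$ let $\xi_M(s)$ be the completed Dedekind zeta function, including the factor $|\Delta_M|^{s/2}$ and scaled to have residue $1$ at $s=1$. For a quadratic extension $K/F$ put $\Lambda=\xi_K/\xi_F$. The three families, and the functions $\xi$ and $\eta$ attached to them, are as follows.
\[
\begin{array}{c|l|c|c}
&G&\xi&\eta(x)\\ \hline
{\rm (C)}&{\rm Sp}(2n)\text{ over }\Q&\xi_\Q&1\\
{\rm (D)}&\text{quasi-split }{\rm SO}(2n+2)\text{ attached to }K/F&\xi_F&\Lambda(1+x)\\
{\rm (A)}&\text{quasi-split }{\rm SU}(2n+1)\text{ attached to }K/F&\xi_K&\Lambda(1+2x)
\end{array}
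\]
The relative Weyl group $W$ is the group of signed permutations of $\lambda=(\lambda_1,\dots,\lambda_n)$. Let $M(w,\lambda)$ be the product, over those of $e_i\pm e_j$ $(i<j)$ and $e_i$ which $w$ makes negative, of the respective factors
\[
\frac{\xi(\lambda_i\pm\lambda_j)}{\xi(\lambda_i\pm\lambda_j+1)},\qquad
\frac{\xi(\lambda_i)\,\eta(-\lambda_i)}{\xi(\lambda_i+1)\,\eta(\lambda_i)}.
\]
This is the Gindikin--Karpelevich formula with completed $L$-functions. In the non-split cases we take it as the definition (cf.~\cite{Lai}). Writing $\mu=w\lambda$, Weng's period is
\begin{equation}\label{per}
\omega(\lambda)=\sum_{w\in W}\frac{M(w,\lambda)}{(\mu_1-\mu_2-1)\cdots(\mu_{n-1}-\mu_n-1)(\mu_n-1)}.
\end{equation}
Put
\[
v_k=\xi(2)\xi(3)\cdots\xi(k),\qquad V_m=\prod_{j=1}^m\xi(2j)\frac{\eta(j)}{\eta(-j)}\qquad(v_1=V_0=1).
\]
The zeta function of $(G,P)$ is
\begin{equation}
Z_n(x)=V_{n-1}\,\eta(x)\,\xi(x+n)\Res_{\lambda=(x,n-1,\dots,1)}\omega(\lambda).
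\end{equation}
Here the residues are taken along the $n-1$ hyperplanes $\lambda_2-\lambda_3=1,\dots,\lambda_{n-1}-\lambda_n=1$, $\lambda_n=1$, and the factor in front clears the denominators. We will see that $Z_n(x)=Z_n(-x)$. Thus the central line is $\Re(x)=0$, or $\Re(s)=1/2$ in the variable $s=x+1/2$.

\begin{thm}[RH for ${\rm Sp}(2n)/\Q$]\label{T1}
In case {\rm (C)}, for every $n\ge1$, all zeros of $Z_n(x)$ are simple and lie on the line $\Re(x)=0$.
\end{thm}

\begin{thm}[RH for non-split groups]\label{T2}
There is an effectively computable absolute constant $N$ with the following property. In cases {\rm (D)} and {\rm (A)}, if $n+|\Delta_K|\ge N$, then all zeros of $Z_n(x)$ are simple and lie on the line $\Re(x)=0$.
\end{thm}

By Hermite's theorem, Theorem \ref{T2} omits only finitely many pairs $(K/F,n)$. We do not decide those pairs. Nor do we treat the Siegel parabolic subgroup of ${\rm Sp}(2n)$, which is the subject of the appendix to \cite{Su}.

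The proof of Theorem \ref{T1} has two steps. The terms of \eqref{per} cancel heavily, so we first replace that sum by recursions in the rank with positive coefficients (section 2). These give the sign of $Z_n(0)$. Next we control the argument of one half of $Z_n$ on the central line, starting from a height below the second zero (section 3). Together the two steps produce so many zeros on the line that there can be no others (Lemma \ref{crit}, proved in section 4). The numerical input is a short table built from values of the Riemann zeta function at integers. Section 5 contains the proof of Theorem \ref{T2}.

Splitting a zeta function into two halves exchanged by the functional equation is the method of \cite{LS,Su,Ki,KKS}. The formula in Proposition \ref{P1} is analogous to that of Weng and Zagier \cite{WZ} for ${\rm SL}(n)$ over function fields. The recursions are suggested by Green's formula on the semi-stable locus, but our proofs of them are algebraic.

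\smallskip
Throughout, $\chi_M(s)=s(s-1)\xi_M(s)$ and $\chi(s)=s(s-1)\xi(s)$. If $\Phi$ is $\chi_M$ or $\Lambda$, its zeros $\rho$ satisfy $0<\Re(\rho)<1$. The Hadamard product therefore gives
\begin{gather}
|\Phi(s)|<|\Phi(s+h)|\qquad(h>0,\ 2\Re(s)+h\ge2),\label{H1}\\
\Re\frac{\Phi'}{\Phi}(s)=\sum_\rho\Re\frac1{s-\rho}>0\qquad(\Re(s)\ge1).\label{H2}
\end{gather}

\section{First step for Theorem \ref{T1}}

This section applies to all three families. Define rational functions by $f_0=1$ and
\begin{equation}\label{fg}
f_a(y)=-\sum_{k=1}^a\frac{v_kf_{a-k}(k)}{y+k},\qquad
g_b(x)=\frac{V_b}{x-b-1}+\sum_{k=1}^b\frac{v_k\,g_{b-k}(-b)}{x+b-k}
\end{equation}
for $a\ge1$ and $b\ge0$. Define constants by
\[
\beta_k=-\lim_{y\to\infty}yf_k(y),\qquad \kappa_k=k\beta_k,\qquad \gamma_b=\lim_{x\to\infty}xg_b(x).
\]

\begin{prop}\label{P1}
We have $Z_n(x)=\eta(x)D_n(x)+\eta(-x)D_n(-x)$, where
\[
D_n(x)=\sum_{a+b=n-1}f_a(x+b+1)\,\xi(x+b+1)\,g_b(x).
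\]
\end{prop}

\begin{prop}\label{P2}
The function $X_n(x)=(x^2-n^2)Z_n(x)$ is entire, and $\beta_k>0$ for all $k$. In case {\rm (C)} we also have $\gamma_n>0$ and $X_n(0)>0$.
\end{prop}

\subsection{Proof of Proposition \ref{P1}}

A term of \eqref{per} has at most a simple pole along each of the $n-1$ hyperplanes. It has all these poles exactly when $w$ sends each of $e_2-e_3,\dots,e_{n-1}-e_n,e_n$ to a simple or a negative coroot (cf.~\cite[\S2]{KKS}).

Order the possible images of the $e_i$ as $e_1<\dots<e_n<-e_n<\dots<-e_1$. The condition says that the indices $2,\dots,n$ fall into runs with consecutive images, that later runs have smaller images, and that $we_n$ is $e_n$ or negative. Hence $\mu$ is obtained as follows. Cut $(n-1,\dots,1)$ into blocks of lengths $k_1,\dots,k_p\ge1$ and a tail $(m,\dots,1)$ with $m\ge0$. Reverse and negate each block, keeping the order of the blocks and leaving the tail unchanged. Then insert $x$ or $-x$ at the front or just after a block.

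The coroots not involving $e_1$ which $w$ makes negative are all except those internal to a block or to the tail. Their factors have residue $v_{k_1}\cdots v_{k_p}V_m/V_{n-1}$. Two adjacent blocks give the denominator $-(k_j+k_{j+1})$. A block of length $k$ directly followed by the tail gives $-(k+2m+1)$, also when $m=0$.

Suppose that $+x$ is inserted, with $a$ entries before it and $b$ after it. A block of length $k$ just before $x$ gives the denominator $-(x+b+1+k)$, and one just after $x$ gives $x+b-k$. If $x$ is followed by the tail, the denominator is $x-b-1$. The factors involving $e_1$ have product
\[
\prod_{j=b+1}^{n-1}\frac{\xi(x+j)}{\xi(x+j+1)}=\frac{\xi(x+b+1)}{\xi(x+n)}.
\]
By \eqref{fg}, the sums over the blocks before and after $x$ are $f_a(x+b+1)$ and $g_b(x)$. So these terms contribute $\eta(x)D_n(x)$ to $Z_n(x)$.

Let $\sigma$ change the sign of $\lambda_1$. The functional equation of $\xi$ gives $M(w\sigma,\lambda)=M(w,\sigma\lambda)M(\sigma,\lambda)$, and at $\lambda=(x,n-1,\dots,1)$ we have
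\[
M(\sigma,\lambda)=\frac{\eta(-x)\,\xi(n-x)}{\eta(x)\,\xi(n+x)}.
\]
Hence the terms with $-x$ contribute $\eta(-x)D_n(-x)$. \hfill$\Box$

\subsection{Proof of Proposition \ref{P2}}

\begin{lem}\label{rec}
For $k,b\ge0$ we have
\begin{gather}
k(k+y)f_k(y)=-\sum_{j=1}^k\kappa_jf_{k-j}(y),\label{r1}\\
p_b(x):=(x-b-1)g_b(x)=\sum_{k=0}^b\gamma_{b-k}f_k(-x-b).\label{r2}
\end{gather}
\end{lem}

\noindent{\bf Proof.}
Let $\epsilon_k(y)$ be the left side of \eqref{r1} minus the right side. It vanishes at infinity and has at most simple poles, at $y=-l$ for $1\le l\le k$. By \eqref{fg} the residue there is $-v_l\epsilon_{k-l}(l)$. Hence $\epsilon_k=0$ by induction. The corresponding difference $\epsilon'_b(x)$ for \eqref{r2} also vanishes at infinity. Its only possible poles are simple poles at $x=l-b$ for $1\le l\le b$, with residue $v_l\epsilon'_{b-l}(-b)$. So it vanishes too. \hfill$\Box$

\medskip
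We need the zeta functions of ${\rm SL}(k)$, in the form
\[
S_k(s)=\sum_{a+b=k-1}f_a(s-a)\,\xi(s-a)\,f_b(1+a-s)=S_k(k-s).
\]
By \eqref{fg}, the residue of $S_k$ at $s=k$ is $\sum_lv_lf_{k-l}(l)=\beta_k$. By \eqref{r1}, the sums $\sum_j\kappa_jS_{k-j}(s)$ and $\sum_j\kappa_jS_{k-j}(s-j)$ arise from $S_k(s)$ on multiplying the term $(a,b)$ by $b(s-k)$ and by $-as$ respectively. Therefore
\begin{equation}\label{r3}
(k-1)s(s-k)S_k(s)=\sum_{l=1}^{k-1}\kappa_{k-l}\bigl[sS_l(s)+(k-s)S_l(k-s)\bigr].
\end{equation}

We claim that $\beta_k>0$ and
\begin{equation}\label{Y}
S_k(s)=\frac{\kappa_k}{s(s-k)}+Y_k(s),
\end{equation}
where $Y_k$ is entire with non-negative Taylor coefficients at $k/2$. For $k=1$ this is the theta integral for $\xi$, which also shows that $Y_1>0$ on the real axis.

Assume the claim for $l<k$. The polar parts contribute
\[
\sum_{l=1}^{k-1}\kappa_{k-l}\kappa_l\Bigl(\frac1{s-l}-\frac1{s-(k-l)}\Bigr)=0
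\]
to the right side of \eqref{r3}. Hence $s(s-k)S_k(s)$ is an entire power series in $(s-k/2)^2$ with non-negative coefficients and positive constant term. Its value at $s=k$ is $\kappa_k$, so $\kappa_k>0$. Subtracting this value and dividing by $(s-k/2)^2-k^2/4$ keeps the coefficients non-negative. This proves the claim.

Next write $x^2-n^2=-a(x+n)+(x+n)(x-b-1)$ in the term $(a,b)$ of $D_n$. Lemma \ref{rec} gives
\begin{equation}\label{r4}
(x^2-n^2)D_n(x)=\sum_{k=1}^{n-1}\kappa_kD_{n-k}(x)+(x+n)\sum_{k=1}^n\gamma_{n-k}S_k(x+n).
\end{equation}
By \eqref{fg}, the residues of $D_m$ at $x=m$ and $x=-m$ are
\[
\xi(2m)V_{m-1}\qquad\text{and}\qquad-\sum_{l=1}^mv_lg_{m-l}(-m)=V_m-\gamma_m.
\]
Thus $Z_m$ has residue $\eta(-m)\gamma_m$ at $x=m$.

Multiply \eqref{r4} by $\eta(x)$ and add the same identity at $-x$. By induction and \eqref{Y}, $X_n$ has at most simple poles at the integers $m$ with $|m|<n$. For $0<m<n$ the residue is
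\[
\kappa_{n-m}\,\eta(-m)\gamma_m-\gamma_m\,\eta(-m)\kappa_{n-m}=0.
\]
Since $X_n$ is even, it is entire.

In case (C) write $Z_m(x)=2m\gamma_m/(x^2-m^2)+W_m(x)$. The polar parts cancel identically, and we are left with
\[
X_n(x)=\sum_{k=1}^{n-1}\kappa_kW_{n-k}(x)+\sum_{k=1}^n\gamma_{n-k}\bigl[(n+x)Y_k(n+x)+(n-x)Y_k(n-x)\bigr].
\]
The same induction as above shows that $X_n$ and $W_n$ have non-negative Taylor coefficients at $0$, that $X_n(0)>0$, and that $\gamma_n=X_n(n)/2n>0$. \hfill$\Box$

\section{Second step for Theorem \ref{T1}}

Put $E(x)=\eta(x)\chi(x+n)$. Let $\theta(t)$ be the continuous argument of $E(it)$ with $\theta(0)=0$, and let $\phi(t)=\theta(t)-\arg(n-1+it)$. For a constant $c>0$ put
\begin{equation}\label{G}
{\cal G}(x)=c\,\frac{(x-n)D_n(x)}{\xi(x+n)}.
\end{equation}
By Proposition \ref{P1},
\begin{equation}\label{Xit}
X_n(it)=\frac2c\,\Re\frac{E(it)\,{\cal G}(it)}{n-1+it}.
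\end{equation}
The following criterion holds for all three families.

\begin{lem}\label{crit}
Suppose that $X_n(0)>0$ and that, for some $t_0>0$,
\begin{enumerate}
\item[{\rm (i)}] ${\cal G}(it)\ne0$ for $t\ge t_0$, with a continuous argument $\alpha(t)$ which exceeds $-\pi/2$ for all large $t$,
\item[{\rm (ii)}] $\phi(t_0)+\alpha(t_0)<3\pi/2$.
\end{enumerate}
Then all zeros of $X_n$ are simple and lie on the line $\Re(x)=0$.
\end{lem}

For $n=1$ the function ${\cal G}$ is constant and $X_1(0)=2E'(0)>0$, so the lemma applies with a small $t_0$. In the rest of this section we are in case (C), with $n\ge2$ and $c=1/\gamma_{n-1}$. Write $\ell(z)=\Re((1+i)z)$.

\begin{prop}\label{P3}
For each $n\ge2$ there is $t_n>0$ such that $\phi(t_n)<5\pi/4$ and $\ell({\cal G}(it))>0$ for all $t\ge t_n$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{T1}.}
By Proposition \ref{P3} we may take $-3\pi/4<\alpha(t)<\pi/4$ for $t\ge t_n$. By \eqref{crude} below, ${\cal G}(it)\to1$, so $\alpha(t)\to0$. As $X_n(0)>0$ by Proposition \ref{P2}, Lemma \ref{crit} applies. \hfill$\Box$

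\subsection{Preliminary estimates}

Letting $y\to-k$ in \eqref{r1} and $x\to b+1$ in \eqref{r2}, we obtain
\begin{equation}\label{num}
kv_k=\sum_{j=1}^k\kappa_jf_{k-j}(-k),\qquad V_b=\sum_{k=0}^b\gamma_{b-k}f_k(-2b-1).
\end{equation}
All terms are positive by \eqref{r1}, so $\beta_k\le v_k$ and $\gamma_b\le V_b$. Together with \eqref{r1}, these identities determine the constants in turn. Rounded values are as follows, and $\gamma_0=1$.
\[
\begin{array}{c|l|l||c|l|l}
k&\beta_k&\gamma_k&k&\beta_k&\gamma_k\\ \hline
1&1&2.35988\cdot10^{-2}&5&5.543\cdot10^{-6}&4.98\cdot10^{-6}\\
2&2.35988\cdot10^{-2}&1.98641\cdot10^{-3}&6&5.01\cdot10^{-7}&1.136\cdot10^{-6}\\
3&1.10556\cdot10^{-3}&2.1806\cdot10^{-4}&7&5.13\cdot10^{-8}&3.97\cdot10^{-7}\\
4&7.097\cdot10^{-5}&2.942\cdot10^{-5}&8&5.9\cdot10^{-9}&2.56\cdot10^{-7}
\end{array}
\]
From $0<\beta_9\le v_9<1.45\cdot10^{-8}$ we also get $3.7\cdot10^{-7}<\gamma_9<3.8\cdot10^{-7}$.

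Let $x=it$ with $t>0$, and $s=x+n$. Put
\[
h_a=\frac{\xi(s-a)}{\xi(s)},\qquad d_a=\frac{x-n}{x-n+a}\,f_a(s-a)\,h_a.
\]
Then $d_0=1$ and
\begin{equation}\label{Gsum}
\gamma_{n-1}\,{\cal G}(x)=\sum_{a=0}^{n-1}d_a\,p_{n-1-a}(x).
\end{equation}

Let $\beta(z)=\sum\beta_kz^k$ and $\gamma(z)=\sum\gamma_kz^k$ be formal series, and define $A_k(t)$ by $\sum A_k(t)z^k=\exp(\beta(z)/t)$. By \eqref{r1}, $|f_k(y)|\le A_k(t)$ when $|\Im(y)|=t$. If moreover $\Re(y)\ge0$, then $\Re f_1(y)<0$, and we get $|f_k(y)|\le B_k(t)\le A_k(t)$, where $B_1=1/t$ and
\[
kt\,B_k=\bigl(\kappa_k^2+\kappa_{k-1}^2t^{-2}\bigr)^{1/2}+\sum_{j=1}^{k-2}\kappa_jB_{k-j}\qquad(k\ge2).
\]
When \eqref{r1} is applied to $f_a(s-a)$, the denominator $s$ has the same modulus as $x-n$. Since $|x-n+a|\ge t$, it follows that
\begin{equation}\label{da}
|d_a|\le B_a(t)\,|h_a|\qquad(a\ge1).
\end{equation}
By \eqref{H1}, $|h_a|\le1+n^2/t^2$. Hence
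\begin{equation}\label{crude}
|{\cal G}(it)-1|\le\Bigl(1+\frac{n^2}{t^2}\Bigr)\sum_{j=1}^{n-1}\frac{\gamma_{n-1-j}}{\gamma_{n-1}}A_j(t/2).
\end{equation}

Finally, $\phi(t)$ is the argument of $s\xi(s)=2\pi^{-s/2}\Gamma(s/2+1)\zeta(s)$. The remainder in Stirling's formula for $\log\Gamma(z)$ is at most $1/(12\Re z)$, so
\begin{equation}\label{phi}
\phi(t)\le\frac{n+1}2\arctan\frac t{n+2}+\frac t2\log\frac{|s+2|}{2\pi e}+\frac1{6(n+2)}+\log\zeta(n).
\end{equation}

\subsection{Proof of Proposition \ref{P3} for $n\ge11$}

Take $t_n=88/n\le8$. Using $\arctan u\le u$ and $\log u\le u/e$ in \eqref{phi}, we get
\[
\phi(t_n)\le\frac{t_n}2\Bigl(\frac{n+2}{2\pi e}+\frac{t_n^2}{2(n+2)^2}\Bigr)+0.02<3.83<\frac{5\pi}4.
\]

Put $\nu_j=1$ for $j\le9$ and $\nu_j=\max(1,12\xi(j))$ for $j\ge10$, and let $\Pi_j=\nu_1\cdots\nu_j$. The $\nu_j$ are non-decreasing, so $\Pi_j\Pi_k\le\Pi_{j+k}$. We have $\beta_j\le\bar\beta_j\Pi_j$, where $\bar\beta_j=\beta_j$ for $j\le8$ and $\bar\beta_j=12^{9-j}v_9$ for $j\ge9$. The table gives $\sum\bar\beta_j\,5.3^j<6.4$. Therefore
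\begin{equation}\label{Asum}
\sum_{j\ge1}\frac{5.3^jA_j(t)}{\Pi_j}\le e^{6.4/t}-1.
\end{equation}
The numbers $\sigma_m=\nu_m/\xi(2m)$ satisfy $\sigma_{10}<0.259$, and for $m\ge10$ we have $\sigma_{m+1}/\sigma_m\le\zeta(20)\sqrt{\pi/2m}<0.4$.

Put $\rho_m=\nu_m\gamma_{m-1}/\gamma_m$. We show by induction that, for $m\ge10$,
\begin{equation}\label{rho}
\frac{\gamma_{m-j}\Pi_j}{\gamma_m}\le5.3^{j-1}\rho_m\quad(1\le j\le m),\qquad \rho_m\le0.27\cdot0.4^{m-10}.
\end{equation}
The left side of the first inequality is at most $\rho_m\rho_{m-1}\cdots\rho_{m-j+1}$. We have $\rho_l\le1$ for $10\le l<m$, and $\gamma_{9-l}/\gamma_9\le5.3^l$ by the table. This gives the first inequality. By \eqref{r1}, $f_k(-2m-1)\le A_k(m+1)$ for $k\le m$. So \eqref{num} and \eqref{Asum} give
\[
V_m-\gamma_m\le\nu_m\gamma_{m-1}\frac{e^{6.4/11}-1}{5.3}\le0.15\,\sigma_mV_m.
\]
Thus $\gamma_m\ge0.96V_m$ and $\rho_m\le\sigma_m/0.96$, which proves \eqref{rho}.

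For $t\ge t_n$, estimates \eqref{crude}, \eqref{Asum} and \eqref{rho} now give
\[
|{\cal G}(it)-1|\le0.051\cdot0.4^{n-11}\Bigl(1+\frac{n^4}{88^2}\Bigr)\bigl(e^{12.8n/88}-1\bigr).
\]
The right side decreases with $n$ and is less than $0.59$ at $n=11$. Since $0.59<1/\sqrt2$, we have $\ell({\cal G}(it))>0$. \hfill$\Box$

\subsection{Proof of Proposition \ref{P3} for $2\le n\le10$}

Take $t_n$ from the table at the end of this subsection, and let $t\ge t_n$. We estimate the terms of \eqref{Gsum} separately.

\smallskip\noindent{\it The term $a=0$.}
By Lemma \ref{rec}, $p_b(x)$ is a positive linear combination of products of factors $1/(x+j)$ with $0\le j<b$. The total weight $\gamma_{b,r}$ of the products with $r$ factors is the coefficient of $z^b$ in $\gamma(z)\beta(z)^r/r!$. In particular
\[
|p_b(x)|\le Q_b(t):=\sum_r\gamma_{b,r}t^{-r}=\sum_k\gamma_{b-k}A_k(t).
\]
For $0\le j\le t$ we have $\ell(1/(x+j))=(j+t)/(j^2+t^2)\ge1/t$. A product of two factors lies in the closed lower half-plane, where $\ell(z)\ge-|z|$. Hence
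\begin{equation}\label{M}
\frac{\ell(p_{n-1})}{\gamma_{n-1}}\ge M_n(t):=1+\frac1{\gamma_{n-1}}\Bigl(\frac{\gamma_{n-1,1}}t-\frac{\gamma_{n-1,2}}{t^2}-\sqrt2\sum_{r\ge3}\frac{\gamma_{n-1,r}}{t^r}\Bigr).
\end{equation}

\smallskip\noindent{\it The ratios $h_a$.}
For $\Re(z)\ge2$ and $\Im(z)=t$ write
\[
\frac{\sqrt\pi\,\Gamma((z-1)/2)}{\Gamma(z/2)}=\Bigl(\frac{2\pi}{z-3/2}\Bigr)^{1/2}e^{\vartheta(z)},
\]
with $\vartheta(z)\to0$ as $\Re(z)\to\infty$. Then $\vartheta(z)+\vartheta(z+1)=q(z-1)$, where $q(z)=\frac12\log(1-1/(4z^2))$. Summing with alternating signs gives
\[
|\vartheta(z)|\le\int_0^\infty|q'(z-1+u)|\,du\le t^{-2}.
\]
Also, the Dirichlet series of $\log(\zeta(s-a)/\zeta(s))$ has non-negative coefficients. Using \eqref{H1} for the last ratio, we obtain $|h_a|\le H_a(t)$, where
\[
H_a=\Bigl(\frac{2\pi}t\Bigr)^{a/2}e^{a/t^2}\,\frac{\zeta(n-a)}{\zeta(n)}\quad(0\le a\le n-2),\qquad H_{n-1}=H_{n-2}\Bigl(1+\frac4{t^2}\Bigr)^{1/2}.
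\]

\smallskip\noindent{\it The term $a=1$ for $3\le n\le6$.}
Here we also use the argument of
\[
d_1=-\frac{(x-n)\,h_1}{(x-n+1)(x+n)}.
\]
Put $b=n-2$, $\theta_j=\arctan(j/t)$ and $\delta=\log(\zeta(n-1)/\zeta(n))+t_n^{-2}$. Then $(1+i)d_1=\sqrt2\,|d_1|\,ie^{i\psi}$, where $\psi$ differs from $2\theta_n-\theta_{n-1}+\frac12\theta_{n-3/2}$ by at most $\delta$. Hence
\[
-\delta\le\psi\le\delta+\frac{6n+1}{4t}.
\]
For $0\le j<b$ we have $\theta_j\le0.2$ and $|\psi+\theta_j|<0.85$, so
\[
\Re\frac{ie^{i\psi}}{x+j}=\frac{\cos\theta_j\cos(\psi+\theta_j)}t\ge\frac1{2t}.
\]
For a product of two factors, the corresponding real part is the modulus times $\sin(\psi+\theta_j+\theta_{j'})$, so it is at least $-\delta/t^2$. We bound longer products by their moduli. It follows that $-\Re(ie^{i\psi}p_b)/\gamma_b$ is at most
\[
\delta+\frac1{t_n}\max\Bigl\{0,\ \frac{6n+1}4+\frac1{\gamma_b}\Bigl(-\frac{\gamma_{b,1}}2+\frac{\delta\gamma_{b,2}}{t_n}+\sum_{r\ge3}\frac{\gamma_{b,r}}{t_n^{r-1}}\Bigr)\Bigr\}.
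\]
For $n=3,4,5,6$ this is less than $L_n=0.32,\ 0.11,\ 0.23,\ 0.43$ respectively.

\smallskip\noindent{\it Conclusion.}
Put
\[
R_n(t)=\frac{\sqrt2}{\gamma_{n-1}}\sum_{a=1}^{n-1}B_a(t)H_a(t)Q_{n-1-a}(t),
\]
where $Q_{n-2}$ is replaced by $L_n\gamma_{n-2}$ if $3\le n\le6$. By \eqref{Gsum}, \eqref{da} and \eqref{M},
\[
\ell({\cal G}(it))\ge M_n(t)-R_n(t).
\]
The function $tM_n(t)$ is increasing and $tR_n(t)$ is decreasing. So it suffices to compare them at $t=t_n$. Substituting in these formulas and in \eqref{phi}, we obtain the following bounds.
\[
\begin{array}{c|ccccccccc}
n&2&3&4&5&6&7&8&9&10\\ \hline
t_n&19&18.5&17.5&16&15&14&12.5&10&10\\
\phi(t_n)<&3.81&3.90&3.91&3.72&3.79&3.85&3.66&3.02&3.40\\
M_n(t_n)>&3.22&1.54&1.22&1.16&1.17&1.18&1.15&1.1&1.0\\
R_n(t_n)<&3.18&1.35&1.11&0.90&0.66&0.90&0.56&0.4&0.2
\end{array}
\]
Since $5\pi/4>3.92$, Proposition \ref{P3} follows. \hfill$\Box$

\section{Proof of Lemma \ref{crit}}

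By \eqref{H1}, $|E(-x)|<|E(x)|$ for $\Re(x)>0$. By \eqref{H2}, $\theta'(t)>0$, and $\theta(t)\to\infty$. Hence the even function $E(x)+E(-x)$, which has order at most one, has only the simple zeros $\pm is_k$, where $\theta(s_k)=(k+\frac12)\pi$ and $k\ge0$. Therefore
\begin{equation}\label{prod}
E(x)+E(-x)=2E(0)\prod_{k\ge0}\Bigl(1+\frac{x^2}{s_k^2}\Bigr).
\end{equation}

Put $\Theta=\phi+\alpha$. By \eqref{Xit}, $X_n(it)$ is a positive multiple of $\cos\Theta(t)$ for $t\ge t_0$. By (i), $\Theta(s_k)>(k-\frac12)\pi$ for large $k$. By (ii), for each $k\ge2$ there is a first point $\tau_k>t_0$ with $\Theta(\tau_k)=(k-\frac12)\pi$, and $\tau_k<s_k$ for large $k$.

There is one more zero $i\tau_1$. If $\Theta(t_0)\le\pi/2$, we take a point where $\Theta=\pi/2$. Otherwise $X_n(it_0)<0<X_n(0)$, and we take $\tau_1\in(0,t_0)$. Thus
\[
U(x)=X_n(x)\Big/\prod_{k\ge1}\Bigl(1+\frac{x^2}{\tau_k^2}\Bigr)
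\]
is an even entire function of order at most one. We show that it is constant.

Let $|\arg x|\le\pi/4$ and let $|x|$ be large. Since $\Re(x^2)\ge0$, the modulus $|1+x^2/\tau^2|$ decreases as $\tau$ increases. By Stirling's formula, $E(-x)/E(x)\to0$. Comparing with \eqref{prod}, we see that the product in the definition of $U$ is $\gg|E(x)|/|x|^2$. On the other hand, Proposition \ref{P1}, the functional equation of $\xi$ and \eqref{H1} give $X_n(x)\ll|E(x)|/|x|$.

Hence $U(x)\ll|x|$ in this sector and in its negative. The two remaining sectors have opening $\pi/2$, so the Phragm\'en--Lindel\"of theorem gives the same bound there. As $U$ is even, it is a constant, and it is nonzero because $X_n(0)>0$. The $\tau_k$ are distinct, so the lemma follows. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

We may assume $n\ge2$. Put $\Delta=|\Delta_K|$. All implied constants, and the positive constants $c_1$ and $\sigma_0$, are absolute and effective. In this section put
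\[
\Pi_k=\chi(1)\cdots\chi(k),\qquad O_b=\frac{V_b}{\Pi_b},\qquad \Omega_b=\frac{O_b}{O_{b-1}},\qquad \Sigma_b=\sum_{m=0}^{b-1}O_m.
\]
Since $\chi$ increases on $[1,\infty)$, we have $\Pi_j\Pi_k\le\Pi_{j+k}$. Also $v_k=u_k\Pi_k$ with $u_k=1/(k!\,(k-1)!)$.

\begin{lem}\label{coef}
We have $\sum_{k=1}^av_k|f_{a-k}(k)|\le\Pi_a$ and $\sum_{k=1}^bv_k|g_{b-k}(-b)|\le\Pi_b\Sigma_b$.
\end{lem}

\noindent{\bf Proof.}
By induction and \eqref{fg}, $|f_m(k)|\le\Pi_m/(k+1)$ for $1\le m<a$, and $|g_{b-k}(-b)|\le\Pi_{b-k}\Sigma_b/(k+1)$. It remains to note that $u_a+\sum_{k<a}u_k/(k+1)\le1$ for all $a\ge1$. \hfill$\Box$

\begin{lem}\label{arith}
We have
\[
\Omega_j\gg\Delta^{c_1}j^7,\qquad \eta'(0)\ll\Delta^{-c_1}\Omega_1,\qquad \frac{\chi'}{\chi}(n)\ll\log\Delta\,\log2n.
\]
\end{lem}

\noindent{\bf Proof.}
For a number field $M$ of degree $d$ and $\sigma\ge3/2$,
\[
\frac{\chi_M'}{\chi_M}(\sigma)=\frac12\log|\Delta_M|+\frac d2\log\sigma+O(d).
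\]
Minkowski's bound $d\ll\log(3|\Delta_M|)$ gives the third estimate. The formula also gives
\begin{equation}\label{low}
\frac{\chi_M'}{\chi_M}(\sigma)\gg\log|\Delta_M|+\log\sigma
\end{equation}
for $\sigma\ge\sigma_0$. For $3/2\le\sigma\le\sigma_0$, each term of \eqref{H2} is at least $1/(2\sigma_0)$ times its value at $\sigma_0$. So \eqref{low} holds for all $\sigma\ge3/2$.

In both cases (D) and (A), the relation $\chi_K=\chi_F\Lambda$ and \eqref{low} give
\[
\Omega_j\ge\frac{\chi_K(j+1)}{\chi_K(j)}\cdot\frac{\chi(2j)}{\chi(j+1)}\cdot\frac1{2j(2j-1)}\ge\frac{\Delta^{c_1}j^{c_1(j-1)}}{4j^2}.
\]
This proves the first estimate.

We have $\eta(0)=1$, and the zeros $-z$ of $\eta$ satisfy $\Re(z)>0$. Hence $\eta(h)=\prod|1+h/z|\ge1+h\eta'(0)$ for $h>0$. Taking $h=1/4$, and decreasing $c_1$ if necessary, we get
\[
0<\eta'(0)\le4\chi_K(3/2)\le4\Delta^{-c_1}\chi_K(2)\le8\Delta^{-c_1}\Omega_1.
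\]
This is the second estimate. \hfill$\Box$

\medskip
Now take $c=1/V_{n-1}$ in \eqref{G}. Let $|\Re(x)|\le1/2$ and $|x|\ge1/2$. Then $|x+j|\le5n|x+j'|$ for all integers $j,j'\in[-n,n]$. By Lemma \ref{coef} and \eqref{H1}, for $a+b=n-1$ we have
\[
|f_a(x+b+1)|\le\Pi_a,\qquad|(x-n)g_b(x)|\le5n\Pi_b\Sigma_{b+1},\qquad\Bigl|\frac{\xi(x+b+1)}{\xi(x+n)}\Bigr|\le25n^2,
\]
and also $|(x-n)g_{n-1}(x)-V_{n-1}|\le5n\Pi_{n-1}\Sigma_{n-1}$. Therefore
\[
|{\cal G}(x)-1|\le\varepsilon:=\frac{130\,n^4\,\Sigma_{n-1}}{O_{n-1}}.
\]
By Lemma \ref{arith}, every product of distinct factors $\Omega_j^{-1}$ is $O(1)$. Hence $\varepsilon\ll n^5/\Omega_{n-1}\ll\Delta^{-c_1}n^{-2}$, and $\varepsilon<1/4$ once $n+\Delta$ is large.

In the disc $|x|\le1/2$ the function ${\cal G}$ has at most a simple pole at $0$, with a real residue $r$. Cauchy's formula gives $|r|\le\varepsilon/2$, and the maximum principle gives
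\[
{\cal G}(x)=1+\frac rx+J(x),\qquad|J(x)|\le2\varepsilon<\frac12.
\]
Since $r/(it)$ is purely imaginary, $\Re\,{\cal G}(it)>0$ for every $t>0$. So (i) and (ii) of Lemma \ref{crit} hold with a small $t_0$.

It remains to prove $X_n(0)>0$. Letting $t\to0$ in \eqref{Xit}, we see that $X_n(0)$ is a positive multiple of
\begin{equation}\label{zero}
1+J(0)+r\Bigl(\eta'(0)+\frac{\chi'}{\chi}(n)-\frac1{n-1}\Bigr).
\end{equation}
By \eqref{fg}, the residue of $D_n$ at $0$ is $-\sum_{l=1}^nv_lf_{n-l}(l)/l$. Its modulus is at most $\Pi_n$ by Lemma \ref{coef}, so $|r|\le n^3/O_{n-1}$. By Lemma \ref{arith}, the last term of \eqref{zero} is $O(n^{-1}\Delta^{-c_1}\log\Delta)$. Hence \eqref{zero} is positive when $n+\Delta$ is large, and Lemma \ref{crit} proves Theorem \ref{T2}. \hfill$\Box$

\end{document}
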